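\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Od}{{\cal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QD}{{\mathscr D}}
\newcommand{\Fk}{{\cal F}_\kappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Convergence of circle patterns to conformal mappings\\
by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an embedded pattern of circles of radius $\eps$ whose intersection
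angles stay away from $0$ and $\pi$. A conformal map $g$ determines a second
pattern with the same angles, through the boundary values of $|g'|$ or of
$\arg g'$. B\"ucking proved that these patterns approximate $g$ and $g'$ on
compact sets, with an error of order $1/\sqrt{-\log\eps}$.

We give a short, self-contained proof based on one summation by parts. It
covers both boundary conditions and yields an error of order $\eps$, uniformly
up to the boundary. We also derive B\"ucking's theorem on
$C^\infty$-convergence for quasicrystallic patterns without using a discrete
Green's function.
\end{abstract}

\section{Introduction}

Two configurations of circles with the same combinatorics and intersection
angles may be viewed as a discrete conformal map. For packings of tangent
circles this idea is due to Thurston. Rodin and Sullivan~\cite{RS87} proved
that hexagonal packings converge to the Riemann map, and He and
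Schramm~\cite{HS98} proved convergence of all derivatives.

For {\em circle patterns}, in which neighboring circles cross at given angles,
Schramm~\cite{Sch97} approximated a conformal map $g$ by orthogonal square grid
patterns with boundary radii taken from $|g'|$. B\"ucking~\cite{Bue08} extended
this to all isoradial patterns with angles bounded away from $0$ and $\pi$. Her
main theorem asserts $C^1$-convergence on compact sets, with an error of order
$1/\sqrt{-\log\eps}$ for circles of radius $\eps$. The proof bounds the radii
by a barrier and the maximum principle. It then bounds their differences by an
inequality of Saloff-Coste~\cite{SC97} for superharmonic functions on graphs,
and recovers angles and positions along short interior paths. Sharper gradient
bounds are available on isoradial graphs~\cite{CS11}, but they rest on Kenyon's
asymptotics of the Green's function~\cite{Ke02}. Barriers are also the basis of
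later results for related discretizations~\cite{Bue15,Bue26}. The convergence
theorem of~\cite{Bue16} concerns a different problem, in which the image domain
is prescribed, and gives neither derivatives nor a rate.

Our proof needs no maximum principle, no gradient estimate and no control of
the lengths of paths. The logarithmic radii and the rotation angles of the
image pattern satisfy one nonlinear Cauchy--Riemann equation on each rhombus.
The pair $(\log|g'|,\arg g')$ satisfies the same equation up to
$\Od(\eps^3)$, because the diagonals of a rhombus bisect each other. Under
either boundary condition, the increments of the two errors are orthogonal. It
follows that their absolute values, {\em summed over the whole pattern}, amount
to only $\Od(\eps)$. This bound controls radii, angles and positions
everywhere.

Several ingredients have a history. The Cauchy--Riemann equation for circle
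patterns appears in~\cite{BMS05,Bue08}, and our existence proof is a special
case of the variational principle of Bobenko and Springborn~\cite{BS04}. That
the linear equation on a rhombus is exact for quadratic polynomials is well
known, see~\cite{Du68,CS11}. For linear problems, orthogonality of primal and
dual increments is an established source of energy estimates. The closest
precedents are the covolume method of Nicolaides~\cite{Ni92} and the work of
Gurel-Gurevich, Jerison and Nachmias~\cite[Proposition~5.2]{GJN20}.
Lam~\cite{Lam26} uses the same pairing to study deformations of infinite circle
patterns. Our contribution is to apply this orthogonality directly to the
nonlinear equation, and to observe that it suffices for the whole uniform
convergence theorem.

Section~\ref{secPatterns} derives the equation and solves the two boundary
value problems. Section~\ref{secC1} proves the main theorem. These two sections
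use no result from the papers cited. Section~\ref{secQuasi} recalls from
\cite{Bue08} how higher derivatives are defined for quasicrystallic patterns,
and Section~\ref{secCinf} proves their convergence. There we keep the induction
of~\cite{HS98,Bue08}, but the discrete potential theory of~\cite{Bue08} is
replaced by the reflection argument in Appendix~\ref{secApp}.

\section{Circle patterns}\label{secPatterns}

By a {\em rhombic embedding} $\QD$ we mean an edge-to-edge tiling of a closed
topological disk $|\QD|\subset\C$ by finitely many rhombi of side $\eps$. Its
vertices are colored so that each edge joins a white vertex to a black one. The
circles of radius $\eps$ about the white vertices form an {\em embedded
isoradial circle pattern}, whose intersection points are the black vertices.
The white diagonals of the rhombi form a graph $G$ and the black diagonals a
graph $G^*$. Any two faces are joined by a chain of faces with common edges, so
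both graphs are connected.

Label the corners of a face $f$ counterclockwise by $z_-,v_-,z_+,v_+$, where
$z_\pm$ are white. Let $\alpha=\alpha(f)$ be its angle at the black corners and
$o$ its center. Then, for some $a\in\C$ with $|a|<\eps$,
\begin{equation}\label{eqRhombus}
 z_\pm=o\pm a,\qquad v_\pm=o\pm ica,\qquad\text{where } c=\cot(\alpha/2).
\end{equation}
For a function $u$ on vertices we write
\[ du=u(z_+)-u(z_-),\qquad d^*u=u(v_+)-u(v_-). \]
The dependence on $f$ is suppressed. A face has two labellings, and passing
from one to the other changes the sign of both $du$ and $d^*u$. In a sum over
the faces at a vertex, that vertex always carries the label $z_-$ or $v_-$.
Telescoping gives
\begin{equation}\label{eqTele}
 \sum_{f\ni z}d^*u=0,\qquad \sum_{f\ni v}du=0
\end{equation}
at interior white vertices $z$ and interior black vertices $v$.

\begin{definition}
A {\em circle pattern for $\QD$} consists of radii $r:V(G)\to(0,\infty)$ and
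positions $p:V(\QD)\to\C$ with two properties. The corners of each face $f$ are
sent to those of a positively oriented kite, with sides $r(z_\pm)$ at
$p(z_\pm)$ and angles $\alpha(f)$ at $p(v_\pm)$. At each interior vertex the
angles of the kites add up to $2\pi$.
\end{definition}

Such a pattern is immersed, but need not be embedded.

\subsection{The radius function and the rotation angles}

To each face we attach the function
\[ F(x)=2\arctan\Bigl(c\tanh\frac x2\Bigr),\qquad
 F'(x)=\frac{\sin\alpha}{\cosh x-\cos\alpha}\in(0,c]. \]
It is odd, its range is $(\alpha-\pi,\pi-\alpha)$, and $F(x)=cx+\Od(x^3)$.

\begin{proposition}\label{propCR}
Circle patterns for $\QD$, up to translation, correspond to pairs
$t:V(G)\to\R$, $\delta:V(G^*)\to\R$ which satisfy
\begin{equation}\label{eqCR}
 d^*\delta=F(dt)\qquad\text{on every face}.
\end{equation}
Here $\delta$ is determined up to a constant in $2\pi\Z$, the radii are
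$r=\eps e^t$, and
\begin{equation}\label{eqEdge}
 p(v)-p(z)=e^{t(z)+i\delta(v)}(v-z)\qquad\text{on every edge }[z,v].
\end{equation}
\end{proposition}

\begin{proof}
Given $t$, build for each face the kite with sides $\eps e^{t(z_\pm)}$ and
angle $\alpha$. Its half-angles $\beta_\pm$ at $z_\pm$ satisfy
$\beta_-+\beta_+=\pi-\alpha$ and, by the law of tangents,
$\beta_--\beta_+=F(dt)$. So its angle at $z_-$ exceeds that of the rhombus by
$F(dt)$. All interior angle sums are therefore $2\pi$ if and only if
\begin{equation}\label{eqClosed}
 \sum_{f\ni z}F(dt)=0\qquad\text{at every interior white vertex }z.
\end{equation}
In this case the glued kites form a flat disk, which develops into $\C$,
uniquely up to a rigid motion. The bounded faces of $G^*$ are the polygons
around the interior white vertices. Hence~\eqref{eqClosed} is also the
condition for~\eqref{eqCR} to have a solution $\delta$, which is unique up to a
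constant.

In passing from a rhombus to its kite, the two sides at a black corner are
rotated by the same angle, and $[z_-,v_+]$ is rotated by $F(dt)$ more than
$[z_-,v_-]$. So~\eqref{eqEdge} holds on all edges once it holds on one, and
this fixes the constant modulo $2\pi$.
\end{proof}

\subsection{Boundary value problems}

\begin{proposition}\label{propExist}
\begin{enumerate}[(i)]
\item Equation~\eqref{eqCR} has a solution with any prescribed values of $t$ at
the white boundary vertices. It is unique up to adding a constant to $\delta$.
\item Let $k:V(G^*)\to\R$ satisfy $|d^*k|<\pi-\alpha$ on every face.
Then~\eqref{eqCR} has a solution with $\delta=k$ at the black boundary
vertices. It is unique up to adding a constant to $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case~(i) put $k=0$. Following~\cite{BS04}, consider
\[ S(t)=\sum_f\int_0^{dt}\bigl(F(x)-d^*k\bigr)\,\mathrm{d}x,\qquad
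 \frac{\partial S}{\partial t(z)}=-\sum_{f\ni z}\bigl(F(dt)-d^*k\bigr). \]
Each term of $S$ is strictly convex in $dt$ and tends to $+\infty$ as
$|dt|\to\infty$. Since $G$ is connected, $S$ has exactly one critical point
among the functions with given values on a nonempty set of vertices.
By~\eqref{eqTele}, its derivatives at the interior vertices vanish exactly
when~\eqref{eqClosed} holds. This proves~(i).

As $S$ is invariant under adding constants, it also has an unconstrained
critical point, unique up to a constant. For a solution of~\eqref{eqCR}, the
derivative at a white boundary vertex telescopes to the difference of the
values of $\delta-k$ at its two neighbors on the boundary curve. So the
unconstrained critical points are the solutions for which $\delta-k$ is
constant on the boundary. This proves~(ii).
\end{proof}

\section{$C^1$-convergence up to the boundary}\label{secC1}

We state the theorem for Dirichlet data first. The Neumann case will follow
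from the same lemmas.

\begin{theorem}\label{theoDir}
Let $D\subset\C$ be a bounded domain, and let $g$ be holomorphic and locally
injective on an open set $W\supset\overline D$. Let $\eta,\hat C>0$. Let
$\QD_n$ be rhombic embeddings with sides $\eps_n\to0$ and angles in
$[\eta,\pi-\eta]$. Suppose that their white vertices lie in $D$, and that each
point of $\overline D$ is within $\hat C\eps_n$ of a white vertex of $\QD_n$.

Choose a black vertex $v_0$ of $\QD_n$. For large $n$, let $r_n=\eps_ne^{t_n}$,
$\delta_n$ and $p_n$ describe the circle pattern for $\QD_n$ with
\[ r_n(z)=\eps_n|g'(z)|\qquad\text{at all white boundary vertices }z, \]
normalized by $\delta_n(v_0)=\arg g'(v_0)$ and $p_n(v_0)=g(v_0)$. For
$x\in\overline D$ take a black vertex $v$ nearest to $x$ and any white neighbor
$z$ of $v$, and put
\[ g_n(x)=p_n(v),\qquad q_n(x)=e^{t_n(z)+i\delta_n(v)}. \]
Then, for all large $n$,
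\begin{equation}\label{eqMain}
 \sup_{\overline D}|q_n-g'|+\sup_{\overline D}|g_n-g|\le C\eps_n,
\end{equation}
where $C$ depends only on $D$, $W$, $g$, $\eta$ and $\hat C$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~3.1 and Remark~3.2]{Bue08}, where $\delta_n$ is
written as a difference $\varphi_n-\phi_n$ of angle functions. The order
in~\eqref{eqMain} is optimal, since $g(D)$ is open and $g_n$ takes only
$\Od(\eps_n^{-2})$ values.
\end{remark}

From now on we drop the index $n$ in proofs. Fix a compact neighborhood
$D_0\subset W$ of $\overline D$. For small $\eps$ it contains $|\QD|$. Each
rhombus has area at least $\eps^2\sin\eta$, so the number of faces is
\[ N=\Od(\eps^{-2}). \]
On the disk $|\QD|$ choose a continuous branch
\[ L=\log g'=h+ik, \]
and use it for $\arg g'$. All derivatives of $g$ and of $L'=g''/g'$ are bounded
on $D_0$. In the next two lemmas $\QD$ may be any rhombic embedding in $D_0$
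with angles in $[\eta,\pi-\eta]$. The constants, and the required smallness of
$\eps$, depend only on $D_0$, $g$ and $\eta$.

\begin{lemma}\label{lemTaylor}
On each face, $c\,dh-d^*k=\Od(\eps^3)$ and $F(dh)-d^*k=\Od(\eps^3)$.
\end{lemma}

\begin{proof}
Expand $L$ about the center $o$ and use~\eqref{eqRhombus}. The even terms
cancel, so
\[ dh=\Re\bigl(2aL'(o)\bigr)+\Od(\eps^3),\qquad
 d^*k=\Im\bigl(2icaL'(o)\bigr)+\Od(\eps^3). \]
This gives the first claim. The second follows from $F(x)=cx+\Od(x^3)$.
\end{proof}

Given a solution $(t,\delta)$ of~\eqref{eqCR}, we collect the two errors in one
function:
\[ u=t-h\ \text{ on white vertices},\qquad
 u=\delta-k\ \text{ on black vertices}. \]

\begin{lemma}[Total variation of the error]\label{lemKey}
Suppose that $u$ vanishes at all white boundary vertices or at all black
boundary vertices. If $\eps$ is small, then
\begin{equation}\label{eqKey}
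 \sum_f\bigl(|du|+|d^*u|\bigr)=\Od(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Summation by parts gives
\begin{equation}\label{eqOrth}
 \sum_f du\,d^*u=-\sum_z u(z)\sum_{f\ni z}d^*u
 =-\sum_v u(v)\sum_{f\ni v}du=0.
\end{equation}
Indeed, interior vertices contribute nothing by~\eqref{eqTele}, and for one of
the two colors the boundary terms vanish as well.

On each face, equation~\eqref{eqCR} reads $d^*u=H(du)$, where
$H(x)=F(dh+x)-d^*k$. The function $H$ is increasing, and $H(0)=\Od(\eps^3)$ by
Lemma~\ref{lemTaylor}. Put $\lambda=\sin\eta/(1+\cosh2)$. For small $\eps$ we
have $|dh|\le1$, hence $H'\ge\lambda$ on $[-1,1]$, and also
$|H(0)|\le\lambda/2$. Thus $xH(x)\ge\lambda/2$ for $|x|\ge1$, while for
$|x|\le1$
\[ xH(x)\ge\lambda x^2-|x|\,|H(0)|
 \ge\frac\lambda2x^2-\frac{H(0)^2}{2\lambda}. \]
Take $x=du$ and sum over the faces. By~\eqref{eqOrth},
\[ \sum_f\min\{|du|^2,1\}=\Od(N\eps^6)=\Od(\eps^4). \]
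For small $\eps$ this sum is less than $1$, so it equals $\sum_f|du|^2$. The
Cauchy--Schwarz inequality gives $\sum_f|du|=\Od(\sqrt N\eps^2)=\Od(\eps)$.
Finally, $|d^*u|=|H(du)|\le c|du|+\Od(\eps^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoDir}]
The pattern exists and is unique by Propositions~\ref{propCR}
and~\ref{propExist}. The function $u$ has a white zero and a black zero, and
each vertex is joined to one of them by a simple path in $G$ or $G^*$. Such a
path uses each face at most once, so~\eqref{eqKey} gives
\begin{equation}\label{eqU}
 u=\Od(\eps)\qquad\text{at all vertices}.
\end{equation}
Hence $e^{t(z)+i\delta(v)}=g'(z)+\Od(\eps)$ on every edge $[z,v]$.

We turn to the positions. Let $\sigma=[z,v]$ be an edge and $b=v-z$. Since
$2i\Im(L'b)\,b=L'b^2-\eps^2\overline{L'}$, Taylor expansion at $z$ gives
\[ e^{h(z)+ik(v)}b=g'(z)\bigl(1+i\Im(L'(z)b)\bigr)b+\Od(\eps^3)
 =g(v)-\tilde g(z)+\Od(\eps^3), \]
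where $\tilde g=g+\frac12\eps^2g'\overline{L'}$. Multiply this by
$A_\sigma=e^{u(z)+iu(v)}=1+\Od(\eps)$ and use~\eqref{eqEdge}. The result is
\[ B_\sigma:=p(v)-A_\sigma g(v)=p(z)-A_\sigma\tilde g(z)+\Od(\eps^3). \]
If two sides $\sigma,\sigma'$ of a face meet at a corner, we compare
$B_\sigma$ and $B_{\sigma'}$ through the expression belonging to that corner.
Since $g$ and $\tilde g$ are bounded,
\[ |B_\sigma-B_{\sigma'}|=\Od\bigl(|A_\sigma-A_{\sigma'}|+\eps^3\bigr)
 =\Od\bigl(|du|+|d^*u|+\eps^3\bigr). \]
The last bound then holds for opposite sides too. Any two edges are joined by a
chain of distinct faces. So by~\eqref{eqKey} and $N\eps^3=\Od(\eps)$, any two
values of $B$ differ by $\Od(\eps)$. On an edge at $v_0$ we have
$B_\sigma=(1-A_\sigma)g(v_0)=\Od(\eps)$. Therefore $B=\Od(\eps)$ on all edges,
and
\[ p(v)=g(v)+\Od(\eps),\qquad p(z)=g(z)+\Od(\eps) \]
at all vertices. The vertices which define $g_n(x)$ and $q_n(x)$ are within
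$(\hat C+2)\eps$ of $x$, and~\eqref{eqMain} follows.
\end{proof}

For Neumann data we need $|d^*k|<\pi-\alpha$ on every face. This takes the
place of the smallness assumption on $\eps_n$ in \cite[Theorem~3.11]{Bue08}. It
holds for all large $n$, because $d^*k=\Od(\eps_n)$.

\begin{theorem}\label{theoNeu}
Let $D$, $g$, $\QD_n$ and $v_0$ be as in Theorem~\ref{theoDir}, and choose a
white vertex $z_0$ of $\QD_n$. Whenever the above inequality holds, there is
exactly one circle pattern for $\QD_n$ with
\[ \delta_n(v)=\arg g'(v)\qquad\text{at all black boundary vertices }v, \]
and with $r_n(z_0)=\eps_n|g'(z_0)|$ and $p_n(v_0)=g(v_0)$. These patterns
satisfy~\eqref{eqMain} for all large $n$.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Propositions~\ref{propCR}
and~\ref{propExist}(ii). Lemma~\ref{lemKey} applies, and $u$ has a zero of each
color. Besides $p(v_0)=g(v_0)$, the preceding proof used nothing else.
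\end{proof}

\section{Quasicrystallic patterns and their derivatives}\label{secQuasi}

Higher difference quotients have no direct meaning on an irregular tiling. This
section recalls the setting in which they are defined in
\cite[Sections~4 and~5]{Bue08}.

\subsection{The lift to $\Z^d$ and flips}

Suppose that the edge vectors of $\QD$ are among
$\pm\eps a_1,\dots,\pm\eps a_d$, where $|a_j|=1$ and any two of the lines
$\R a_j$ meet at an angle of at least $\eta$. We then call $\QD$ {\em
quasicrystallic with constant $\eta$}. Fix a white vertex $x_0$ and project
$\Z^d$ to $\C$ by $\mathbf n\mapsto x_0+\eps\sum_jn_ja_j$. The tiling lifts to
a surface $\Omega$ made of two-dimensional facets of $\Z^d$. Bold letters
denote lattice points, which are colored by parity, and plain letters denote
their projections. Every facet of $\Z^d$ projects to a rhombus, and inherits
from it the meaning of $c$, $F$, $du$ and $d^*u$.

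At an interior vertex of degree three, $\Omega$ contains three facets of a
cube. A {\em flip} exchanges them for the other three. In the plane this
retiles a hexagon, so it changes neither $|\QD|$ nor the boundary vertices. Let
${\cal F}_0$ be the set of vertices of all surfaces obtained from $\Omega$ by
finitely many flips. The set ${\cal F}_{\kappa+1}$ arises from $\Fk$ by adding
the fourth corner of every facet with three corners in $\Fk$. For
$J\subset\{1,\dots,d\}$ put
\[ U_J(\mathbf x,R)=\Bigl\{\mathbf x+\sum_{j\in J}n_j\mathbf e_j:\
 n_j\in\Z,\ \sum_{j\in J}|n_j|\le R\Bigr\}. \]

\subsection{The extended pattern}

The {\em comparison function} of a circle pattern is $w=e^t$ on white vertices
and $w=e^{i\delta}$ on black vertices. By~\eqref{eqRhombus}, the increments
$w(z)w(v)(v-z)$ close up around a face if and only if
\begin{equation}\label{eqHirota}
 \bigl(w(z_+)+w(z_-)\bigr)\,d^*w=ic\,\bigl(w(v_+)+w(v_-)\bigr)\,dw.
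\end{equation}
This is the Hirota equation. In~\cite{Bue08} its three-dimensional
consistency~\cite{BMS05} is used to extend $w$ from $\Omega$ to $\Fk$, and the
discrete derivatives are by definition those of the extension. We adopt this
definition and take the extension as given. Thus the {\em extended comparison
function} is a function $w:\Fk\to\C$ which agrees with the comparison function
on $\Omega$ and satisfies~\eqref{eqHirota} on each facet with all corners in
$\Fk$. No estimate for it is assumed.

On lattice edges put $q(\mathbf z,\mathbf v)=w(\mathbf z)w(\mathbf v)$. Let
$\mathbf x$ be a vertex of $\Omega$ with $U_J(\mathbf x,R)\subset\Fk$. With its
edges and facets this ball is simply connected. So $p$ extends from
$\mathbf x$ to the ball by the rule
$p(\mathbf v)-p(\mathbf z)=q(\mathbf z,\mathbf v)(v-z)$.

A {\em $J$-direction} is a vector $\mathbf b=\pm\mathbf e_j\pm\mathbf e_l$ with
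distinct $j,l\in J$. We write $b=\pm a_j\pm a_l$ with the same signs.
Translation by $\mathbf b$ preserves the colors. For a function $Y$ on
vertices, edges or facets we set
\[ \partial_{\mathbf b}Y=\frac{Y(\,\cdot+\mathbf b)-Y}{\eps|b|}. \]
Since $a_j+a_l$ and $a_j-a_l$ are orthogonal, discrete derivatives along the
coordinate axes of $\C$ are bounded linear combinations of these.

\section{$C^\infty$-convergence in the quasicrystallic case}\label{secCinf}

The following statement is \cite[Theorem~5.2]{Bue08}, together with its error
bound and its Neumann version.

\begin{theorem}\label{theoCinf}
In Theorem~\ref{theoDir} or~\ref{theoNeu}, let the $\QD_n$ be quasicrystallic
with constant $\eta$, and let them cover each compact subset of $D$ for large
$n$. Fix $\kappa\in\N$, $C_J>0$ and a set $J$ of at least two indices. Let the
comparison functions be extended to $\Fk$ as in Section~\ref{secQuasi}. Suppose
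that
\[ U_J\bigl(\mathbf x,\,
 C_J\operatorname{dist}(\mathbf x,\partial\Omega_n)-1\bigr)\subset\Fk \]
for all $n$ and all interior vertices $\mathbf x$ of $\Omega_n$, where
$\operatorname{dist}$ is the graph distance in $\Omega_n$.

Let $K\subset D$ be compact, let $\mathbf b_1,\dots,\mathbf b_m$ be
$J$-directions, and put $\omega=\prod_sb_s/|b_s|$. Then
\begin{align*}
 \partial_{\mathbf b_1}\cdots\partial_{\mathbf b_m}q_n(\mathbf z,\mathbf v)
 &=\omega\,g^{(m+1)}(z)+\Od(\eps_n),\\
 \partial_{\mathbf b_1}\cdots\partial_{\mathbf b_m}p_n(\mathbf x)
 &=\omega\,g^{(m)}(x)+\Od(\eps_n),
\end{align*}
uniformly for the edges $[z,v]$ and the vertices $x$ of $\QD_n$ in $K$.
\end{theorem}

In this section constants may also depend on $\kappa$, $C_J$, $K$ and $m$. The
projection of $\Fk$ is within $(\kappa+1)\eps$ of $D$. So for small $\eps$ we
can evaluate $g'$ at lattice points by projecting them.

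\begin{lemma}\label{lemExt}
For small $\eps$, the function $u$ extends to a real function $u=\Od(\eps)$ on
$\Fk$ such that $w=e^{h+u}$ at white points and $w=e^{i(k+u)}$ at black points.
On each facet with all corners in $\Fk$, the functions $t=h+u$ and
$\delta=k+u$ satisfy~\eqref{eqCR}, for any continuous branch $k$ on that facet.
\end{lemma}

\begin{proof}
Call a point {\em $M$-good} if $w$ has the stated form there with
$|u|\le M\eps$. For fixed $M$ and small $\eps$ we make two observations about a
facet with corners in $\Fk$.

If all four corners are $M$-good, then $dt$ and $d^*\delta$ are $\Od(\eps)$,
and~\eqref{eqHirota} reads $\tan(d^*\delta/2)=c\tanh(dt/2)$.
So~\eqref{eqCR} holds.

If three corners are $M$-good, then the fourth is $M'$-good, where $M'=M'(M)$
does not depend on $\eps$. Indeed, $F$ is bi-Lipschitz near $0$,
so~\eqref{eqCR} can be solved for a fourth value of $u$ of size $\Od(\eps)$.
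This gives a solution of~\eqref{eqHirota}. It is the only one,
because~\eqref{eqHirota} is affine in the fourth value of $w$, with a nonzero
leading coefficient.

Let $M_0\eps$ and $M_1\eps$ be the bounds in~\eqref{eqU} and~\eqref{eqKey}, and
put $M=M_0+M_1$. Suppose that all vertices of a surface obtained by flips are
$M$-good, as is true for $\Omega$, and flip once more. The new vertex is
$M'$-good, so~\eqref{eqCR} holds on the new tiling. The boundary values are
unchanged, so Lemma~\ref{lemKey} applies to this tiling. Each of its vertices
is joined by diagonals to a boundary vertex, where $|u|\le M_0\eps$, and is
therefore $M$-good. By induction all of ${\cal F}_0$ is $M$-good. Now apply the
second observation $\kappa$ times, and then the first.
\end{proof}

The assumptions of Theorem~\ref{theoCinf} provide $\rho>0$ such that
$U_J(\mathbf x,2\rho/\eps)\subset\Fk$ for all vertices $x\in K$ and all large
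$n$. Fix such a vertex and put $U_m=U_J(\mathbf x,2^{-m}\rho/\eps)$. All
difference quotients below are taken in $J$-directions.

\begin{lemma}\label{lemInd}
For each $m\ge0$, the difference quotients of $u$ of order at most $m$ are
$\Od(\eps)$ on $U_m$.
\end{lemma}

\begin{proof}
The case $m=0$ is Lemma~\ref{lemExt}. Assume the claim for $m$.
By~\eqref{eqCR},
\begin{equation}\label{eqLin}
 \eps^{-3}(d^*u-c\,du)=\Psi(X)+\eps^{-3}(c\,dh-d^*k),
\end{equation}
where $X=(dh+du)/\eps$ and $\Psi(s)=\eps^{-3}(F(\eps s)-c\eps s)$. We regard
this as an identity on the color-preserving translates of one facet, so that
$c$ and $\Psi$ are fixed.

The right side has bounded difference quotients of order $m$, on the facets at
distance more than $2m$ from $\Z^d_J\setminus U_m$. Here $\Z^d_J$ is the
sublattice through $\mathbf x$ spanned by the $\mathbf e_j$, $j\in J$. For the
second term this follows by applying the expansion in Lemma~\ref{lemTaylor} to
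the derivatives of $L$. For the first term, the quotients of $X$ up to order
$m$ are bounded by the induction hypothesis. Each derivative of $\Psi$ is
bounded on bounded sets, uniformly in $\eps$, since $F(s)-cs$ vanishes to third
order. It remains to iterate the discrete product rule and the formula
\[ \partial_{\mathbf b}\Psi(X)=\partial_{\mathbf b}X\int_0^1
 \Psi'\bigl((1-s)X+sX(\,\cdot+\mathbf b)\bigr)\,\mathrm{d}s. \]
Thus every quotient $Y$ of $u$ of order $m$ satisfies
\begin{equation}\label{eqY}
 d^*Y-c\,dY=\Od(\eps^3).
\end{equation}

Let $\mathbf y\in U_{m+1}$ and let $\mathbf b=\pm\mathbf e_j\pm\mathbf e_l$ be
a $J$-direction. In the $(j,l)$-coordinate plane through $\mathbf y$, the
points with the color of $\mathbf y$ form a lattice, spanned by $\mathbf b$ and
the other diagonal $\mathbf b'$. Sum~\eqref{eqY} over the four facets of this
plane at such a point, dividing first by $c$ if the point is black.
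By~\eqref{eqTele} the values of the other color cancel. We are left with
\[ \Delta_{\mathbf b}Y+\mu\Delta_{\mathbf b'}Y=\Od(\eps^3),\qquad
 \text{where }\ \Delta_{\mathbf b}Y=Y(\,\cdot+\mathbf b)-2Y+Y(\,\cdot-\mathbf b) \]
and $\mu=c^{\pm2}$ is constant on the lattice. Apply Lemma~\ref{lemReg} about
$\mathbf y$, with $R=\lfloor2^{-m-3}\rho/\eps\rfloor$, $A=\Od(\eps)$ and
$B=\Od(\eps^3)$. It gives $Y(\mathbf y+\mathbf b)-Y(\mathbf y)=\Od(\eps^2)$,
that is, $\partial_{\mathbf b}Y(\mathbf y)=\Od(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoCinf}]
On the translates of an edge we have
\[ q(\mathbf z,\mathbf v)=e^{u(\mathbf z)+iu(\mathbf v)}\,e^{h(z)+ik(v)}. \]
By Lemma~\ref{lemInd}, applied at both endpoints, the first factor is
$1+\Od(\eps)$ and its difference quotients are $\Od(\eps)$. The second factor,
as a function of $z$ with $v-z$ fixed, differs from $g'$ by $\Od(\eps)$ in
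every $C^m$-norm. The product rule gives the claim for $q$. It does so for the
edges of $\QD$ in $K$, and equally for the edges of $U_J(\mathbf x,2)$ with
$x\in K$.

For $p$, the case $m=0$ was proved in Section~\ref{secC1}. For $m\ge1$, join
$\mathbf x$ to $\mathbf x+\mathbf b_m$ by two lattice edges $\sigma,\sigma'$,
which project to vectors $\eps a,\eps a'$. Then $a+a'=b_m$ and
$\partial_{\mathbf b_m}p(\mathbf x)=(a\,q(\sigma)+a'q(\sigma'))/|b_m|$. Apply
the other $m-1$ difference quotients and use the claim for $q$.
\end{proof}

\begin{remark}
Remarks in~\cite{Bue08} indicate two further variants, namely nearly isoradial
patterns and bounds of order $\eps^2$ for centrally symmetric vertex stars. We
do not treat these here.
\end{remark}

\appendix
\section{Appendix: A gradient estimate on $\Z^2$}\label{secApp}

The following estimate and its proof by reflection are classical; see
Brandt~\cite{Br66} for estimates of this type. Let $\Delta_1,\Delta_2$ be the
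second differences in the two coordinates of $\Z^2$, and let
${\cal L}=\Delta_1+\mu\Delta_2$ with $\mu>0$.

\begin{lemma}[Regularity Lemma]\label{lemReg}
Let $R\ge2$ be an integer and $A,B>0$. Let $Y:\{-R,\dots,R\}^2\to\R$ satisfy
$|Y|\le A$ everywhere and $|{\cal L}Y|\le B$ at the interior points. Then
\[ |Y(1,0)-Y(0,0)|\le\frac{4(1+\mu)A}{R}+2BR. \]
\end{lemma}

\begin{proof}
Put $\gamma=B+2(1+\mu)A/R^2$. For $0\le x\le R$ and $|y|\le R$ define
\[ V(x,y)=Y(x,y)-Y(1-x,y),\qquad
 \psi(x,y)=\frac{2Ay^2}{R^2}+\gamma x(2R-x)\ge0. \]
Then $V\le2A\le\psi$ if $x=R$ or $|y|=R$. At the other points with $x\ge1$ we
have ${\cal L}(V-\psi)\ge4A/R^2>0$.

Suppose that the maximum of $V-\psi$ over $x\ge1$ is positive. It is then
attained at a point $(x,y)$ of the second kind. If $x=1$, then
$V(0,y)=-V(1,y)<0$, so $V-\psi$ is negative at $(0,y)$. In every case none of
the four neighbors has a larger value, which contradicts
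${\cal L}(V-\psi)>0$. Hence $V(1,0)\le\psi(1,0)\le2\gamma R$. The same argument
applies to $-Y$.
\end{proof}

\end{document}
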